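# A rank-one proof of the Fock action formulas for $U_q[sl(n+1|m)]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palev, Stoilova and Van der Jeugt computed the action of the Jacobson generators of $U_q[sl(n+1|m)]$ on its induced Fock modules, using triple relations and nested inductions. We show that the computation reduces to rank one. For degree reasons, the $i$-th annihilation operator kills every monomial that does not contain the $i$-th creation operator. It therefore suffices to move that creation operator to the front and apply the $U_q(sl_2)$ formula.

## 1. Previous work and what is new

The main result of Palev, Stoilova and Van der Jeugt [1, Theorem 2] gives the action of the Jacobson generators $H_i,a_i^\pm$ on the monomial basis of an induced module $\bar W_p$, for every $p\in\mathbb C$. Their results on finite-dimensional quotients and unitarity rest on it. Formulas for positive integers $p$ were announced in [2].

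The difficult part is the action of $a_i^-$. The proof in [1] commutes $a_i^-$ through the whole monomial. This creates mixed brackets $[\![a_i^-,a_j^+]\!]$, which must in turn be commuted through the remaining factors. That takes:

- the triple relations of [1, Theorem 1];
- five commutator identities [1, Lemma 3];
- an induction to evaluate the mixed brackets [1, Lemma 4];
- a second induction on $i$.

I know of no shorter proof in the literature. Related modules have been realized by oscillators or $q$-difference operators by Palev [3], Zhang [4], Awata–Odake–Shiraishi [5] and, for $m=0$, Futorny–Křižka–Zhang [6]. To obtain the theorem from a realization of the Chevalley generators, one must establish the realization, identify it with $\bar W_p$, and evaluate the nested brackets defining $a_i^\pm$.

**What is new** is the proof in Section 4. It replaces all four items above by one observation about degrees and one geometric sum. It never evaluates a mixed bracket, uses no induction on $i$, and needs no realization.

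The ingredients are classical. The rank-one formula is standard [7, Chapter 1], and the multiplicity-free weight structure of the undeformed $sl(n+1)$ Fock modules is noted in [8].

The rest of this paper supplies facts that [1] assumes or quotes before its proof begins. Sections 3 and 5 prove that the monomials form a basis, and the appendix derives the root-vector relations from the Chevalley presentation. The only outside result used is the existence of Verma modules for generic $q$, and it is needed only for linear independence.

## 2. Definitions and statement

Let $n,m\ge0$ and $N=n+m\ge1$. As in [1, Section III], $q=\exp\hbar$ is a complex number. We assume only $q^2\ne1$, and write
$$q^z=\exp(\hbar z),\qquad [z]=\frac{q^z-q^{-z}}{q-q^{-1}}.$$
Put $\sigma_i=1$ for $0\le i\le n$ and $\sigma_i=-1$ for $i>n$. The bracket $[\![a,b]\!]_c$ means $ab+cba$ if $a$ and $b$ are both odd, and $ab-cba$ otherwise. We omit $c$ when it is $1$.

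Let $\epsilon_1,\dots,\epsilon_N$ be the standard basis of $\mathbb Z^N$. Put $\epsilon_0=0$ and $\alpha_i=\epsilon_i-\epsilon_{i-1}$. For $d,d'\in\mathbb Z^N$ set
$$|d|=\sum_i d_i,\qquad (d,d')=|d|\,|d'|+\sum_i\sigma_id_id'_i .$$

### The algebra

We use the standard presentation [9, (21)–(22)], with $H_i$ as Cartan generators. The algebra $U=U_q[sl(n+1|m)]$ has generators $e_i$, $f_i$, $H_i$ and $L_i^{\pm1}=q^{\pm H_i}$ for $1\le i\le N$. Only $e_{n+1}$ and $f_{n+1}$ are odd. Assign degrees in $\mathbb Z^N$ by
$$\deg f_i=\alpha_i,\qquad \deg e_i=-\alpha_i,\qquad \deg H_i=\deg L_i=0.$$

The Cartan generators commute. Put $H_0=0$ and $h_i=\sigma_{i-1}(H_i-H_{i-1})$. For each generator $z$ of degree $d$,
$$[H_i,z]=-(\epsilon_i,d)z,\qquad L_izL_i^{-1}=q^{-(\epsilon_i,d)}z,\qquad [\![e_i,f_j]\!]=\delta_{ij}[h_i].\tag{1}$$

The $f_i$, and likewise the $e_i$, satisfy the following Serre relations whenever the indices exist:

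- $f_if_j=f_jf_i$ for $|i-j|>1$, and $f_{n+1}^2=0$;
- $f_i^2f_j-[2]f_if_jf_i+f_jf_i^2=0$ for $|i-j|=1$ and $i\ne n+1$;
- $bg+gb=0$, where $(a,b,c)=(f_n,f_{n+1},f_{n+2})$ and $g=abc-q^{-1}bac-q\,cab+cba$.

All relations are homogeneous, so $U$ is $\mathbb Z^N$-graded.

### The Jacobson generators

We write $x_i=a_i^+$ and $y_i=a_i^-$. These elements are given by [9, (24)]:
$$x_1=f_1,\quad x_{i+1}=f_{i+1}x_i-q^{\sigma_i}x_if_{i+1},\qquad y_1=e_1,\quad y_{i+1}=y_ie_{i+1}-q^{-\sigma_i}e_{i+1}y_i.\tag{2}$$
Thus $\deg x_i=\epsilon_i$ and $\deg y_i=-\epsilon_i$. The computation of the action uses
$$y_ix_i-\sigma_ix_iy_i=[H_i],\tag{R1}$$
$$x_jx_i=\sigma_jq\,x_ix_j\quad(j<i),\qquad x_i^2=0\quad(i>n).\tag{R2}$$
For the basis assertion we also use
$$[\![f_i,x_j]\!]_{q^{-(\alpha_i,\epsilon_j)}}=\delta_{i,j+1}\,x_i\qquad(i\ge2),\tag{R3}$$
$$[\![y_i,x_{i+1}]\!]=-\sigma_iL_if_{i+1},\qquad [\![y_{i+1},x_i]\!]=-\sigma_ie_{i+1}L_i^{-1}.\tag{R4}$$

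All four are instances of the Cartan–Weyl relations of Palev and Tolstoy [10], which are the starting point of [1]. They are proved in the appendix. The proofs of (R2) and (R3) divide by $q+q^{-1}$. In the exceptional case $q^2=-1$ we therefore include these two among the defining relations, as the Cartan–Weyl description does.

### The module

For $p\in\mathbb C$, the induced module $\bar W_p$ of [1] is the $U$-module generated by a vector $v=|0\rangle$ subject to
$$y_iv=0,\qquad [\![y_i,x_j]\!]v=0\ \ (i\ne j),\qquad H_iv=pv,\qquad L_iv=q^pv.\tag{3}$$
These relations are homogeneous, so $\bar W_p$ is $\mathbb Z^N$-graded with $\deg v=0$.

Let $\Lambda=\mathbb Z_{\ge0}^n\times\{0,1\}^m$, and put
$$v_r=x_1^{r_1}\cdots x_N^{r_N}v\quad(r\in\Lambda),\qquad v_r=0\quad(r\notin\Lambda).$$
The vector $v_r$ has degree $r$. Finally, set
$$\gamma_i(r)=\prod_{j<i}(\sigma_jq)^{r_j}.$$

**Theorem** ([1, Theorem 2]). *For every $p\in\mathbb C$, the vectors $v_r$ with $r\in\Lambda$ form a basis of $\bar W_p$, and*
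$$H_iv_r=(p-\sigma_ir_i-|r|)\,v_r,\tag{4}$$
$$x_iv_r=\gamma_i(r)^{-1}\,v_{r+\epsilon_i},\tag{5}$$
$$y_iv_r=\gamma_i(r)\,[r_i]\,[p-|r|+1]\,v_{r-\epsilon_i}.\tag{6}$$

In the notation of [1], $\sigma_j=(-1)^{\theta_j}$, so
$$\gamma_i(r)=(-1)^{\theta_1r_1+\dots+\theta_{i-1}r_{i-1}}\,q^{r_1+\dots+r_{i-1}}.$$
The factor $1-\theta_ir_i$ in their version of (5) is accounted for by our convention that $v_r=0$ outside $\Lambda$.

## 3. The monomials span

By (R4), the vacuum of $\bar W_p$ satisfies
$$e_iv=0\ \ (i\ge1),\qquad f_iv=0\ \ (i\ge2),\qquad H_iv=pv,\qquad L_iv=q^pv.\tag{7}$$

**Lemma.** *Let $W$ be a graded $U$-module generated by a vector $v$ of degree $0$ satisfying (7). Then the vectors $v_r$ span $W$. In particular, a homogeneous vector whose degree has a negative coordinate is zero.*

*Proof.* By (1) and (7), $W$ is spanned by words in the $f_i$ applied to $v$. Let $S$ be the span of words in the $x_j$ applied to $v$. It is stable under $f_1=x_1$. It is also stable under $f_i$ for $i\ge2$, because (R3) moves $f_i$ to the right until it is absorbed or kills $v$. Hence $S=W$. By (R2), each word in the $x_j$ applied to $v$ is a multiple of some $v_r$. ∎

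## 4. Proof of the action formulas

Formula (4) follows from (1), since $v_r$ has degree $r$. Formula (5) follows by moving $x_i$ into place with (R2).

To prove (6), fix $i$ and $r$, and put $k=r_i$ and $\gamma=\gamma_i(r)$. Let
$$u=v_{r-k\epsilon_i}$$
be the monomial with all factors $x_i$ deleted. The degree of $y_iu$ has $i$-th coordinate $-1$, so the lemma gives
$$y_iu=0.\tag{8}$$
This proves (6) when $k=0$.

Now let $k\ge1$. Moving the factors $x_i$ to the front with (R2) gives
$$v_r=\gamma^k\,x_i^ku,\qquad v_{r-\epsilon_i}=\gamma^{k-1}\,x_i^{k-1}u.\tag{9}$$
By (4), $H_iu=\lambda u$ with $\lambda=p-|r|+k$. If $i\le n$, then $x_i$ lowers the $H_i$-eigenvalue by $2$, so (R1) and (8) give
$$y_ix_i^ku=\sum_{s=0}^{k-1}[\lambda-2s]\;x_i^{k-1}u=[k][\lambda-k+1]\;x_i^{k-1}u.\tag{10}$$
The second equality is the geometric sum $\sum_{s=0}^{k-1}q^{\pm(\lambda-2s)}=[k]\,q^{\pm(\lambda-k+1)}$. If $i>n$, then $k=1$, and (10) reads $y_ix_iu=[\lambda]u$, which again follows from (R1) and (8).

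Multiplying (10) by $\gamma^k$ and using (9), we obtain
$$y_iv_r=\gamma\,[r_i]\,[p-|r|+1]\,v_{r-\epsilon_i}.\qquad∎$$

## 5. Linear independence

Section 4 did not use linear independence, which [1] takes as given. It can be recovered from the formulas.

**Generic parameters.** Call $(\hbar,p)$ *generic* if $q$ is transcendental and $[p-k]\neq0$ for all integers $k$. Such pairs are dense.

We use the following standard consequence of the triangular decomposition [11, 12]. For transcendental $q$ there is a graded Verma module $M$, generated by a vector $w\ne0$ of degree $0$, with $e_iw=0$, $H_iw=pw$ and $L_iw=q^pw$.

For $i\ge2$ we have $[h_i]w=0$, so $f_iw$ is killed by every $e_j$. The submodule $M'$ generated by these vectors therefore has no component of degree $0$. The image of $w$ in $M/M'$ is nonzero and satisfies (7). By the lemma it also satisfies (3), since $-\epsilon_i$ and $\epsilon_j-\epsilon_i$ $(j\ne i)$ have a negative coordinate. Hence $v\ne0$ in $\bar W_p$.

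For generic parameters, repeated use of (6) sends each $v_r$, $r\in\Lambda$, to a nonzero multiple of $v$. So these vectors are nonzero. They have distinct degrees, so they are independent.

**All parameters.** Let $F$ be a vector space with basis $w_r$, $r\in\Lambda$. Define operators $H_i,x_i,y_i$ on $F$ by (4)–(6), and put $L_i=q^{H_i}$. Put $e_1=y_1$ and $f_1=x_1$, and define the other $e_i,f_i$ by (R4).

Applied to a fixed $w_r$, each defining relation of $U$ and each equation in (2) amounts to finitely many identities between continuous functions of $(\hbar,p)$. These identities hold at generic pairs, where $F$ is a copy of $\bar W_p$. By density they hold whenever $q^2\ne1$.

Thus $F$ is always a $U$-module. Its vector $w_0$ satisfies (3), so there is a homomorphism $\bar W_p\to F$ with $v\mapsto w_0$. By (5) it sends $v_r$ to $w_r$. The $v_r$ are therefore independent, and the theorem is proved. ∎

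**Remark.** The operators on $F$ are the Dyson operators of [1, Theorem 7] acting on Fock space. So we have also shown that they define a representation of $U$, without checking any relation on them by hand.

## Appendix. The relations (R1)–(R4)

These relations are known [9, 10]. We derive them here so that the proof does not depend on the Cartan–Weyl tables.

### (R1) and (R4)

We follow the induction in [9, Proposition 3]. For $i=1$, (R1) is part of (1). Assume (R1) for some $i<N$. Write $x,y,H,\sigma$ for $x_i,y_i,H_i,\sigma_i$, and $e,f,h$ for $e_{i+1},f_{i+1},h_{i+1}$. Put $t=q^\sigma$, $\tau=\sigma_i\sigma_{i+1}$, and
$$X=x_{i+1}=fx-txf,\qquad Y=y_{i+1}=ye-t^{-1}ey.$$
By (1), we have $ex=xe$, $fy=yf$, $ef-\tau fe=[h]$, and
$$hx=x(h+1),\quad hy=y(h-1),\quad fH=(H-\sigma)f,\quad He=e(H-\sigma).$$
Consequently
$$\begin{aligned}
yX-\sigma Xy&=f[H]-t[H]f=-\sigma q^Hf,\\
Yx-\sigma xY&=[H]e-t^{-1}e[H]=-\sigma eq^{-H},\\
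eX-\tau Xe&=[h]x-tx[h]=xq^{-\sigma h}.
\end{aligned}$$
The first two lines are (R4). The first and third give
$$\begin{aligned}
YX-\sigma\tau XY&=(yx-\sigma xy)q^{-\sigma h}+\sigma q^H(ef-\tau fe)\\
&=[H]q^{-\sigma h}+q^H[\sigma h]=[H+\sigma h].
\end{aligned}$$
This is (R1) for $i+1$.

### (R3)

From now on $q^2\ne-1$. For $i\geq2$ and $z$ of degree $d$, define $D_iz$ and the scalar $\chi_i(z)$ by
$$D_iz=[\![f_i,z]\!]_{q^{-(\alpha_i,d)}}=f_iz-\chi_i(z)\,zf_i.$$
Then $x_i=D_ix_{i-1}$, and we have the Leibniz rule
$$D_i(zz')=(D_iz)z'+\chi_i(z)\,z\,D_iz'.$$
The Serre relations give
$$D_if_j=0\ \ (|i-j|>1),\qquad D_i^2f_{i-1}=0,\qquad D_iD_{i+1}D_if_{i-1}=0.\tag{11}$$

The first identity is immediate. The second is the cubic relation if $i\ne n+1$, and follows from $f_i^2=0$ if $i=n+1$. The third is the quartic relation if $i=n+1$. Otherwise, put $(a,b,c)=(f_{i-1},f_i,f_{i+1})$, $t=q^{\sigma_i}$ and $Z=b^2ac-acb^2$. Expanding gives
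$$D_iD_{i+1}D_ia=(bcba-cbab)+t^2(babc-abcb)-tZ.$$
By the cubic relations both parentheses equal $Z/[2]$. The sum vanishes because $1+t^2=t[2]$.

To prove (R3), we must show that $D_ix_j=0$ for $j\ne i-1$.

- For $j<i-1$, $D_i$ kills every $f_l$ occurring in $x_j$.
- For $j=i$ and $j=i+1$, we have $D_ix_i=D_i^2x_{i-1}$ and $D_ix_{i+1}=D_iD_{i+1}D_ix_{i-1}$. If $i=2$, these vanish by (11). If $i>2$, then $x_{i-1}$ is a combination of $f_{i-1}x_{i-2}$ and $x_{i-2}f_{i-1}$. Both $D_i$ and $D_{i+1}$ kill $x_{i-2}$, so the Leibniz rule again reduces the claim to (11).
- For $j>i+1$, $x_j$ is a polynomial in $x_{i+1},f_{i+2},\dots,f_j$, all of which $D_i$ kills.

### (R2)

For $i<j$ put $Q_{ij}=x_ix_j-\sigma_iq\,x_jx_i$. The equation $Q_{12}=0$ is a cubic Serre relation if $n>0$, and follows from $f_1^2=0$ if $n=0$. By (R3) and the Leibniz rule,
$$D_{j+1}Q_{ij}=Q_{i,j+1},\qquad\text{and}\qquad D_{i+1}Q_{ij}=Q_{i+1,j}\ \text{ if } i+1<j.$$
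Hence every $Q_{ij}$ vanishes. Finally, for $j\ge2$,
$$0=D_jQ_{j-1,j}=(1-\sigma_jq^{1-\sigma_j})\,x_j^2.$$
For $j>n$ the coefficient is $1+q^2\ne0$, so $x_j^2=0$. The remaining case, $j=1$ and $n=0$, is $f_1^2=0$. ∎
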